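\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\two}{\#_2(S^1 \times S^2)}

\begin{document}

\title{Property 2R and knots of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Suppose $K$ is an alternating knot of genus one and surgery on a $2$-component link $K \cup J$ yields $\two$. Then, once a distant unlink is added, handleslides turn $K \cup J$ into an unlink. The same is true for a family of fibered slice knots $K$ of unbounded genus.

An application of the method: for each $k \geq 3$ there are infinitely many genus one ribbon knots $K$, with Alexander polynomial $(kt-k-1)(kt+t-k)$, for which no unlink needs to be added.
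\end{abstract}

\maketitle

Gabai proved that the unknot is the only knot in $S^3$ with a surgery that yields $S^1 \times S^2$ \cite{Ga3}. The Generalized Property R Conjecture \cite[Problem 1.82]{Ki} predicts that an $n$-component link with a surgery that yields $\#_n(S^1 \times S^2)$ can be changed to the unlink by handleslides. Already for $n = 2$ it is open, and it is tied to
\begin{itemize}
\item the smooth $4$-dimensional Poincar\'e Conjecture (\cite{GST}, \cite{MZ}),
\item the Andrews--Curtis Conjecture (\cite{GST}), and
\item the Slice-Ribbon Conjecture (\cite{GST}, \cite{MiZ}).
\end{itemize}

Gompf, Scharlemann and Thompson \cite{GST} proposed studying the $2$-component case one knot at a time. They showed that no counterexample contains the unknot. They expect that some counterexample contains the square knot, and showed that in that case another contains a knot of genus one. So genus one is the first case to consider. We settle the stable form of the conjecture for all the alternating knots of that genus.

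\begin{thm} \label{thm:main} Suppose $K$ is an alternating knot of genus one and surgery on a $2$-component link $K \cup J$ yields $\two$. Then the split union of $K \cup J$ with some $0$-framed unlink can be changed to an unlink by handleslides.
\end{thm}

Nothing is assumed about $J$, and infinitely many of these knots $K$ do lie in such links. The proof gives the same conclusion for a fibered slice knot of genus $k(k-1)$, for each $k \geq 2$ (Corollary \ref{cor:fibered}). It does not remove the added unlink, and the conjecture remains open for genus one knots in general. In Section \ref{sec:app} we prove the original, unstabilized conjecture for other infinite families of genus one ribbon knots (Theorem \ref{thm:app}).

The closest earlier result is that of Meier and Zupan \cite[Theorem 1.2]{MZ}. They treat the knots $T_{p,q} \# T_{-p,q}$ and reach a weaker conclusion, in which canceling $1$- and $2$-handles may also be added. Particular links containing those knots are shown to be stably trivial in \cite{DPY} and \cite{Di}. We know of no published example of a non-trivial knot $K$ that satisfies the conclusion of Theorem \ref{thm:main} for every $J$, other than knots for which there is no such $J$.

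Our method is the one Scharlemann and Thompson used for surgery on a knot in a thickened surface \cite{ST}. If a homology class has trivial Thurston norm both before and after a surgery, a theorem of Gabai moves the knot off a surface of norm zero, and one can cut along that surface and start again. Replacing a knot by curves on its Seifert surface, at the cost of stabilization, is taken from \cite{MZ} and \cite{MiZ}. Merz and Santoro \cite{MS} have recently applied Gabai's theorem to a different question about $0$-surgery on genus one knots.

\medskip

We will use the following terms. Write $Y_L$ for the result of $0$-framed surgery on a link $L \subset S^3$.

\begin{defin} An $n$-component link $L$ is an {\bf R-link} if $Y_L \cong \#_n(S^1 \times S^2)$. It is {\bf trivial} if handleslides change it to an unlink. Two links are {\bf stably equivalent} if they are related by handleslides after distant $0$-framed unlinks are added to each, and a link is {\bf stably trivial} if it is stably equivalent to an unlink.

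A knot $J$ is a {\bf partner} of a knot $K$ if $K \cup J$ is an R-link. The knot $K$ has {\bf Property 2R} (resp. {\bf Stable Property 2R}) if $K \cup J$ is trivial (resp. stably trivial) for every partner $J$.
\end{defin}

\begin{defin} Let $S$ be a genus one Seifert surface for $K$, and $\hat S \subset Y_K$ the torus obtained by capping it off. For a curve $x \subset S$, let $x^+$ and $x^-$ be its push-offs to the two sides of $S$. A non-separating simple closed curve $x \subset S$ is a {\bf derivative} if $lk(x^+, x) = 0$.
\end{defin}

Three facts from \cite[Propositions 2.2, 2.3 and 3.2]{GST} are used throughout.
\begin{itemize}
\item If surgery on an $n$-component link yields $\#_n(S^1 \times S^2)$, then all framings and linking numbers are zero, and each component is smoothly slice in a homotopy $4$-ball.
\item An isotopy of a link in $Y_L$ is realized in $S^3$ by handleslides over $L$.
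\item The unknot has Property 2R.
\end{itemize}

\section{A review of Gabai: Moving the partner off a torus}

If $K$ is a non-trivial knot, then $Y_K$ is irreducible and determines the genus of $K$. Moreover $K$ is fibered if $Y_K$ fibers over the circle \cite[Corollaries 8.3 and 8.19]{Ga3}. We also need the theorem on which \cite{ST} is based.

\begin{thm}[{\cite[Corollary 2.4]{Ga2}}] \label{thm:gabai} Let $N$ be a Haken $3$-manifold bounded by tori, $P$ a component of $\bdd N$, and $R \subset N$ a Thurston norm minimizing surface disjoint from $P$. Then $R$ remains norm minimizing in all but at most one of the Dehn fillings of $P$.
\end{thm}

\begin{prop} \label{prop:torus} Suppose $K$ has genus one and $J$ is a partner of $K$. Then $J$ does not lie in a ball in $Y_K$, and $J$ is disjoint from some non-separating incompressible torus in $Y_K$.
\end{prop}

\begin{proof} If $J$ lay in a ball, $Y_K$ would be a connected summand of $\two$. This is impossible, since $Y_K$ is irreducible and $H_1(Y_K) \cong \Z$. So $N = Y_K - \eta(J)$ is irreducible.

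Since $lk(J,K) = 0$, a generator of $H_2(Y_K)$ comes from a class in $H_2(N)$. Represent that class by a closed norm minimizing surface $R$. Two different fillings of $N$ give $Y_K$ and $\two$. The Thurston norm vanishes in both: in the first because $H_2$ is generated by a torus, and in the second because it is generated by spheres. By Theorem \ref{thm:gabai}, $R$ consists of spheres and tori. Some component of $R$ is non-separating in $Y_K$. Since $Y_K$ is irreducible, that component is an incompressible torus.
\end{proof}

Applying Theorem \ref{thm:gabai} repeatedly, Scharlemann and Thompson obtained the following.

\begin{thm}[{\cite[Corollary 4.2]{ST}}] \label{thm:ST} Let $J$ be a knot with winding number zero in a compact orientable surface bundle over the circle. If a non-trivial surgery on $J$ gives a reducible manifold, then $J$ is contained in a ball, or the slope is that of a cabling annulus for $J$, or $J$ can be isotoped into a fiber and the slope is that of the fiber.
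\end{thm}

Here is the plan. The torus of Proposition \ref{prop:torus} survives in $\two$, where it must compress. When the torus is a capped-off Seifert surface, the compressing curve is a derivative $x$, and we can trade $K$ for $x$. On the level of $3$-manifolds, this cuts $Y_K$ along the torus and fills in solid tori. If $x$ is unknotted we are done.

The obstacle is that the derivatives of an alternating knot can be knotted and can themselves have partners, so no slice obstruction will dispose of them. They turn out to be fibered. This allows a second use of \cite{ST}, by way of \cite{MZ}, and reduces the problem to a question about Dehn twists on the boundary of a handlebody.

\section{Foundational lemmas, useful when the torus is a capped-off Seifert surface}

In this section $S$ is a genus one Seifert surface for a non-trivial knot $K$, and $M$ is $Y_K$ cut open along $\hat S$. Thus $M$ is obtained from $S^3 - \eta(S)$ by attaching a $2$-handle along the copy of $K$ in $\bdd \eta(S)$.

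\begin{lemma} \label{lemma:cancel} Suppose all framings and linking numbers of a link $L \cup U$ are zero, and the knot $U$ bounds a disk in $Y_L$. Then handleslides change $L \cup U$ to the split union of $L$ and a $0$-framed unknot.
\end{lemma}

\begin{proof} Shrink $U$ across the disk to a small circle in $S^3 - \eta(L)$. This isotopy is realized by handleslides over $L$, and these keep all framings and linking numbers zero.
\end{proof}

\begin{lemma} \label{lemma:fill} Let $x, y \subset S$ be simple closed curves that cross once. Surgery on $x$, with the framing given by $S$, yields the manifold $M(x)$ obtained by filling both components of $\bdd M$ along $x$. The cores of the two solid tori can be taken to be $y^+$ and $y^-$, and $K$ bounds a disk in the surgered copy of $\eta(S)$.

In particular, $x$ is a derivative if and only if $H_1(M(x))$ is infinite, and then $Y_x = M(x)$. If $x$ is an unknotted derivative, then $K \cup x$ is a trivial R-link.
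\end{lemma}

\begin{proof} Write $\eta(S) = S \times [-1,1]$. The surgery cuts this product along $S \times \{0\}$, attaches a $2$-handle to each half along $x$, and glues the halves back together along the compressed copies of $S$ \cite[Lemma 4.1]{GST}. Each half has become a solid torus with meridian $x^{\pm}$ and longitude $y^{\pm}$. The compressed copy of $S$ is a disk bounded by $K$, and its neighborhood is the $2$-handle that turns $S^3 - \eta(S)$ into $M$.

Surgery on a knot has infinite first homology exactly when the framing is zero. The last statement follows from Lemma \ref{lemma:cancel}, with $L = x$ and $U = K$.
\end{proof}

\begin{lemma} \label{lemma:descent} Suppose $J$ is a partner of $K$ that is disjoint from $S$. Then there is a derivative $x \subset S$ so that
\begin{enumerate}
\item $x \cup J$ is an R-link, stably equivalent to $K \cup J$, and
\item one of $x^{\pm}$ is homologous in $M$ to a multiple of $J$.
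\end{enumerate}
Moreover the manifold $M_{surg}$, obtained from $M$ by the surgery on $J$, is reducible.
\end{lemma}

\begin{proof} The torus $\hat S$ lies in $\two$, whose fundamental group is free, so it compresses. Let $x \subset S$ be the boundary of a compressing disk. Then one of its push-offs, say $x^+$, bounds a disk in $M_{surg}$. An irreducible manifold with a compressible boundary torus is a solid torus. Since $M_{surg}$ has two boundary components, it is reducible.

Let $X = S^3 - \eta(S \cup J)$ and let $\lambda \subset \bdd X$ be the longitude of $J$. The copy of $K$ in $\bdd X$ bounds a copy of $S$, so $H_1(M_{surg}) = H_1(X)/\langle \lambda \rangle$. Hence $[x^+] = n[\lambda]$ in $H_1(X)$ for some $n$, which gives (2). Take linking numbers first with $J$ and then with $x$:
$$lk(x,J) = n \, lk(\lambda, J) = 0, \qquad lk(x^+,x) = n \, lk(J,x) = 0.$$
So $x$ is a derivative, and all linking numbers in $K \cup J \cup x$ vanish.

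Now apply Lemma \ref{lemma:cancel} to this $3$-component link in two ways. Since $x$ bounds a disk in $Y_{K \cup J}$, it can be slid to $K \cup J$ together with a distant unknot. By Lemma \ref{lemma:fill}, $K$ bounds a disk in $Y_{x \cup J}$, so the link can also be slid to $x \cup J$ together with a distant unknot. Thus $K \cup J$ and $x \cup J$ are stably equivalent, and $Y_{x \cup J} \# (S^1 \times S^2) \cong \#_3(S^1 \times S^2)$. Uniqueness of prime decomposition gives (1).
\end{proof}

The {\em closed monodromy} of a fibered knot $x$ is the monodromy of the closed surface bundle $Y_x$.

\begin{lemma} \label{lemma:twists} Let $x$ be a non-trivial fibered knot with closed monodromy $\phi: F \to F$. Suppose $E_1, \dots, E_r$ are disjoint, non-parallel, essential curves that cut $F$ into planar surfaces, and some power of $\phi$ is a product of Dehn twists $\tau_{E_1}^{n_1} \cdots \tau_{E_r}^{n_r}$ in which the $n_i$ are non-zero and all have the same sign. Then any two R-links $x \cup J$ and $x \cup J'$ are stably equivalent.
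\end{lemma}

\begin{proof} Meier and Zupan deduce the following from Theorem \ref{thm:ST} \cite[Theorem 1.5]{MZ}. The link $x \cup J$ is stably equivalent to $x \cup L$, where $L$ lies in a fiber, is framed by that fiber, and bounds a complete set of meridian disks for a handlebody $H$ over which $\phi$ extends.

\bigskip

\noindent {\bf Claim:} Each $E_i$ bounds a disk in $H$.

\bigskip

McCullough \cite[Theorem 2]{Mc} shows that if a product of twists about the $E_i$ extends over a compact orientable $3$-manifold, then on the boundary it is isotopic to a product of twists about disjoint disks and annuli, each of whose boundary circles is isotopic to some $E_i$. A twist about an annulus restricts to twists of opposite handedness at its two ends. If one end bounds a disk in $H$, so does the other. So the sum of the $n_i$, taken over those $E_i$ that do not bound disks, is zero. Since the $n_i$ have the same sign, there are no such $E_i$. This proves the claim.

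\bigskip

Fix a subcollection $L_0$ of the $E_i$ that cuts $F$ into a connected planar surface. This choice does not depend on $J$. By the claim, $L_0$ also bounds a complete set of meridian disks for $H$. Any two such sets are related by isotopies and slides of curves in $F$. Slides in $F$ are handleslides, and isotopies in $F \subset Y_x$ are realized by handleslides over $x$. So $x \cup J$ is stably equivalent to $x \cup L_0$, and so is $x \cup J'$.
\end{proof}

\section{The main theorem}

\noindent {\bf Theorem \ref{thm:main}} {\em Suppose $K$ is an alternating knot of genus one and surgery on a $2$-component link $K \cup J$ yields $\two$. Then the split union of $K \cup J$ with some $0$-framed unlink can be changed to an unlink by handleslides.}

\medskip

\begin{proof} An alternating knot of genus one is either a $2$-bridge knot or a $3$-strand pretzel knot whose parameters are odd and of the same sign \cite{St}. The latter have signature $\pm 2$. Since $K$ is slice in a homotopy ball, its signature is zero. So $K$ is the double twist knot with Seifert matrix $\left( \begin{smallmatrix} m & 1 \\ 0 & -n \end{smallmatrix} \right)$, and after taking the mirror image if necessary we may assume $1 \leq m \leq n$. Its Alexander polynomial is
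$$mn\,t^2 - (2mn+1)\,t + mn.$$

\medskip

\noindent {\bf Claim 1:} $n = m+1$.

\bigskip

This is a special case of Lisca's theorem \cite{Li}; here is the argument. The determinant $4mn+1$ is a square, so $m < n$, and we may assume $n \geq 3$. The double branched cover $\pm L(4mn+1, 2n)$ bounds a rational homology ball. It also bounds the definite linear plumbing with $2n$ vertices and weights $2m+1, 2, \dots, 2$. By Donaldson's theorem \cite{Do} the plumbing lattice embeds in the standard lattice $\Z^{2n}$.

In a suitable orthonormal basis, the chain of $2n-1$ vectors of square $2$ is $u_1 - u_2, \dots, u_{2n-1} - u_{2n}$. The remaining vector must then be $(a \pm 1, a, \dots, a)$. Its square is $2m+1 > 1$, so $a \neq 0$ and $2m+1 \geq 2n-1$. This proves the claim.

\bigskip

From now on write $m = k$ and $n = k+1$. The knot $K$ is obtained from one of the Borromean rings by surgery on the other two, with coefficients $\pm 1/k$ and $\mp 1/(k+1)$. Recall that $0$-framed surgery on all three rings gives $T \times S^1$, where $T$ is a torus and $S^1 = \mathbb{R}/\Z$. The dual knots are $\{pt\} \times S^1$, $f \times \{1/4\}$ and $g \times \{3/4\}$, where $f, g \subset T$ cross once, and the meridians of the rings become the linear push-offs of these circles.

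So the tori $T_1 = T \times \{0\}$ and $T_2 = T \times \{1/2\}$ divide $Y_K$ into two Seifert manifolds $A_k$ and $A_{k+1}$, each over an annulus. The first has regular fiber $f$ and one singular fiber of order $k$. The second has regular fiber $g$ and one singular fiber of order $k+1$. Each $T_i$ meets the dual knot of $K$ once, so $T_i = \hat S_i$ for a genus one Seifert surface $S_i$.

Write $(a,b)$ for the class $af + bg$. In $A_k$, the two copies of $f$ are homologous, and the two copies of $g$ differ by a meridian of $f \times \{1/4\}$, which is rationally homologous to $\pm f/k$. So, with $f$ suitably oriented, passing through $A_k$ from $T_1$ to $T_2$, and through $A_{k+1}$ from $T_2$ back to $T_1$, acts on rational homology by
$$(a,b) \mapsto \left(a + \frac{b}{k},\, b\right) \qquad \text{and} \qquad (a,b) \mapsto \left(a,\, b + \frac{\epsilon a}{k+1}\right)$$
for some sign $\epsilon$. The characteristic polynomial of the composition is the Alexander polynomial, and comparing traces gives $\epsilon = 1$.

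\bigskip

\noindent {\bf Claim 2:} Every incompressible torus in $Y_K$ is isotopic to $T_1$ or $T_2$.

\bigskip

When $k \geq 2$ the fibers of $A_k$ and $A_{k+1}$ do not match, so $T_1 \cup T_2$ is the JSJ decomposition of $Y_K$. When $k = 1$, $A_1$ is a product that carries the fiber $(0,1)$ of $A_2$ to $(1,1)$, so the JSJ decomposition is $T_1$. In either case an incompressible torus can be isotoped to be vertical in one of the pieces. In an annulus with one cone point, a simple closed curve either is parallel to the boundary or bounds a disk with at most one cone point. This proves the claim.

\bigskip

By Proposition \ref{prop:torus} and Claim 2, handleslides of $J$ over $K$ make $J$ disjoint from $S_1$ or $S_2$. By Lemma \ref{lemma:descent}, it remains to show that every derivative on $S_1$ or $S_2$ has Stable Property 2R.

By Lemma \ref{lemma:fill}, a curve is a derivative exactly when its two push-offs are rationally proportional in the cut-open manifold. That is, it must be an eigenvector of the composition above. One eigenline is spanned by $(1,1)$ on $T_1$ and by $(k+1,k)$ on $T_2$. The other is spanned by $(k+1,-k)$ on $T_1$ and by $(1,-1)$ on $T_2$. So the derivatives come in two pairs. Each pair consists of a curve $e = (1, \pm 1)$ on one torus $T_j$ and a curve $x = (k+1, \pm k)$ on the other torus $T_i$, and these are rationally proportional in both $A_k$ and $A_{k+1}$.

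\bigskip

\noindent {\bf Case 1:} The derivative $e$.

\bigskip

Since $e$ crosses each of $f$ and $g$ once, filling $A_k$ and $A_{k+1}$ along $e$ gives two solid tori. Their union is $Y_e$, which is therefore $S^1 \times S^2$. So $e$ is the unknot, and it has Property 2R.

\bigskip

\noindent {\bf Case 2:} The derivative $x$.

\bigskip

The curve $x$ crosses $f$ in $k$ points and $g$ in $k+1$ points. So $Y_x = B_k \cup_{T_j} B_{k+1}$, where $B_p$ is Seifert fibered over the disk with two singular fibers of order $p$. In each $B_p$ the slope $e$ is rationally null-homologous and crosses the fiber once. Filling $B_p$ along $e$ thus gives a Seifert manifold over the sphere with at most two singular fibers and infinite first homology. This is $S^1 \times S^2$, and the core of the filling is a regular fiber. Hence $B_p$ fibers over the circle, with fiber a horizontal planar surface bounded by $p$ copies of $e$.

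If $k = 1$, then $B_1$ is a solid torus with meridian $e$. So $Y_x \cong S^1 \times S^2$ and $x$ is the unknot. Assume then that $k \geq 2$.

Glue $k+1$ parallel planar fibers of $B_k$ to $k$ parallel planar fibers of $B_{k+1}$. The result is the fiber $F$ of a fibration $Y_x \to S^1$, and $F$ is connected because $k$ and $k+1$ are relatively prime. So $x$ is a fibered knot. Its genus is $k(k-1)$, since
$$\chi(F) = (k+1)(2-k) + k(1-k) = 2 - 2k(k-1).$$

The $k(k+1)$ curves of $F \cap T_j$ are essential and cut $F$ into planar surfaces. Take the monodromy $\phi$ to follow the Seifert fibers outside a collar of $T_j$. Each of $f$ and $g$ meets $F$ in $k(k+1)$ points, so $\phi^{k(k+1)}$ is the identity outside the annuli in which $F$ meets the collar. When $f$ and $g$ are oriented to cross $F$ in the same direction they differ by $\pm e$, so $\phi^{k(k+1)}$ is a single Dehn twist in each annulus. These twists all have the same handedness, because $\phi$ preserves orientation and permutes the annuli transitively. (When $k = 2$ the annuli are parallel in pairs, and we combine each pair.) So Lemma \ref{lemma:twists} applies, and it suffices to find one partner of $x$ that gives a stably trivial link.

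By Case 1 and Lemma \ref{lemma:fill}, $K \cup e$ is a trivial R-link. Since $e$ is disjoint from $S_i$, Lemma \ref{lemma:descent} gives a derivative $x' \subset S_i$ so that $x' \cup e$ is a stably trivial R-link. By part (2) of that lemma, $x'$ lies on the same eigenline as $e$. Hence $x' = x$, and $e$ is the required partner.
\end{proof}

For every $k \geq 1$ the knot $e$ is a partner of $K$, so the theorem is not vacuous for any of these knots. Case 2 also proves:

\begin{cor} \label{cor:fibered} For each $k \geq 2$ there is a fibered knot of genus $k(k-1)$ that has a partner and has Stable Property 2R.
\end{cor}

An R-link determines a homotopy $4$-sphere, and stably equivalent R-links determine diffeomorphic ones \cite[Section 2]{MZ}. Therefore:

\begin{cor} Suppose a homotopy $4$-sphere is built with no $1$-handles and two $2$-handles, one of which is attached along an alternating knot of genus one or along one of the knots in Corollary \ref{cor:fibered}. Then it is diffeomorphic to $S^4$.
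\end{cor}

\section{An application: Property 2R without stabilization} \label{sec:app}

If the cut-open manifold $M$ fibers over the circle, Theorem \ref{thm:ST} can be applied to $M$ itself. Sometimes this locates $J$ exactly, and then no stabilization is needed.

\begin{thm} \label{thm:app} For each $k \geq 3$ there are infinitely many genus one ribbon knots $K$ with Alexander polynomial $(kt-k-1)(kt+t-k)$ that have a partner and have Property 2R. In fact every partner of such a knot is isotopic in $Y_K$ to one of two fixed unknots.
\end{thm}

We first describe the knots. Let $x$ be an unknot and $\theta: S^3 - x \to \mathbb{R}/2\pi\Z$ its fibration by open disks, which we call pages. Let $A$ be a narrow annulus with core $x$, made from collars of $x$ in the pages $\theta = 0$ and $\theta = \pi$. Attach to $A$ a narrow band that leaves the edge of $A$ in page $0$, runs transverse to the pages while $\theta$ increases by $(2k+1)\pi$, and ends on the edge of $A$ in page $\pi$. Let its last half turn be a small untwisted semicircle around $x$. After putting a half twist earlier in the band if necessary, the union $S$ of $A$ and the band is a once-punctured torus. Cutting the band leaves an unlink, so $K = \bdd S$ is a ribbon knot.

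Let $y$ be the core of the band, closed up by an arc across $A$. Label the sides of $S$ so that $y^+$ passes $A$ on the side $\pi < \theta < 2\pi$. Then $y^+$ is a closed $(k+1)$-braid with axis $x$. The other push-off $y^-$ runs along the inside of the final semicircle and then doubles back past $A$ on the side $0 < \theta < \pi$. These two arcs lie on the boundary of a half-disk that is disjoint from $x$ and $y^+$. Pushing $y^-$ across the half-disk makes it a closed $k$-braid.

In the basis $x, y$ the Seifert matrix is therefore $\left( \begin{smallmatrix} 0 & k \\ k+1 & \ell \end{smallmatrix} \right)$, which gives the stated Alexander polynomial. Add full twists to the band so that $\ell = 0$. Then $x$ and $y$ are the only derivatives on $S$. By Lemma \ref{lemma:fill}, $x$ is a partner of $K$.

The same lemma shows that $M$ is the exterior of the closed braid $y^+ \cup y^-$ in $Y_x = S^1 \times S^2$. So $M$ fibers over the circle, and the winding number of a knot in $S^3 - \eta(S)$ is its linking number with $x$. Let $\Phi$ be the fiber at $\theta = 3\pi/2$, a sphere with $2k+1$ punctures, and let $\phi: \Phi \to \Phi$ be the monodromy. It permutes the punctures in two cycles, of lengths $k$ and $k+1$.

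The band crosses this page $k$ times. Let $c_1, \dots, c_k \subset \Phi$ be small circles around the crossings. Each encloses one puncture from $y^+$ and one from $y^-$, and each is isotopic in $S^3 - S$ to the unknot $c$ that encircles the band. Let $Z \subset \Phi$ be the complement of these $k$ twice-punctured disks. It contains the one remaining puncture, so it is a sphere with $k+1 \geq 4$ holes. Put $Z_j = \phi^j(Z)$, and let $\bdd Z_j$ denote $\phi^j(c_1 \cup \dots \cup c_k)$.

By a {\em curve} in $\Phi$ we now mean an essential non-peripheral simple closed curve. It {\em cuts} a subsurface if it cannot be isotoped off it. The only curves that do not cut $Z$ are the $c_i$. The monodromy does not permute the $c_i$, since it moves the puncture in $Z$. Hence both $\bdd Z_{-1}$ and $\bdd Z_1$ cut $Z$.

For multicurves $\alpha, \beta$ that cut a subsurface $W$, let $d_W(\alpha, \beta)$ be the diameter of the union of their projections to the curve complex of $W$ \cite{MM2}. It satisfies the triangle inequality. There is a constant $C$, depending only on $\Phi$, with the following properties (\cite{MM2}, \cite{Be}; see also \cite[Section 5]{BBF}).
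\begin{enumerate}
\item[(a)] If $\alpha$ and $\beta$ can be made disjoint, then $d_W(\alpha, \beta) \leq C$.
\item[(b)] If $\bdd W$ cuts $W'$, $\bdd W'$ cuts $W$, and $\alpha$ cuts both, then at least one of $d_W(\alpha, \bdd W')$ and $d_{W'}(\alpha, \bdd W)$ is at most $C$.
\item[(c)] For fixed $\alpha$ and $\beta$, only finitely many $W$ have $d_W(\alpha, \beta) > C$.
\end{enumerate}
Let $D = d_Z(\bdd Z_{-1}, \bdd Z_1)$.

\begin{lemma} \label{lemma:free} Suppose $D > 4C$. If a curve $\gamma \subset \Phi$ can be isotoped off $\phi(\gamma)$, then some iterate $\phi^j(\gamma)$ is one of the $c_i$. Moreover, $M$ is hyperbolic.
\end{lemma}

\begin{proof} We begin with a standard induction (compare \cite{CLM}): for $j \geq 1$, $\bdd Z_0$ cuts $Z_j$ and
\begin{equation} \label{eq:chain}
d_{Z_j}(\bdd Z_0, \bdd Z_{j-1}) \leq C.
\end{equation}
For $j = 1$ this is (a). If it holds for $j$, then $d_{Z_j}(\bdd Z_0, \bdd Z_{j+1}) \geq D - C > C$. By (a), $\bdd Z_0$ intersects $\bdd Z_{j+1}$ essentially, so it cuts $Z_{j+1}$. Then (b) gives (\ref{eq:chain}) for $j+1$. In particular the $Z_j$ are all distinct. Symmetrically, for $j \leq -1$, $\bdd Z_0$ cuts $Z_j$ and $d_{Z_j}(\bdd Z_0, \bdd Z_{j+1}) \leq C$.

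Suppose no iterate of $\gamma$ is one of the $c_i$, so that $\gamma$ cuts every $Z_j$. Put
$$a_j = d_{Z_j}(\gamma, \bdd Z_{j-1}), \qquad b_j = d_{Z_j}(\gamma, \bdd Z_{j+1}).$$
Then $a_j + b_j \geq D$. Since $a_{j+1} = d_{Z_j}(\phi^{-1}(\gamma), \bdd Z_{j-1})$ and $\phi^{-1}(\gamma)$ is disjoint from $\gamma$, (a) gives $|a_{j+1} - a_j| \leq C$. By (b), either $a_{j+1} \leq C$ or $b_j \leq C$. So for each $j$ either $a_j \leq 2C$ or $a_j \geq D - C$. The gap between these ranges exceeds $C$, so the same alternative holds for all $j$.

If $a_j \geq D - C$ for all $j$, then (\ref{eq:chain}) gives $d_{Z_j}(\gamma, \bdd Z_0) \geq D - 2C$ for all $j \geq 1$. If $a_j \leq 2C$ for all $j$, then $b_j \geq D - 2C$, and so $d_{Z_j}(\gamma, \bdd Z_0) \geq D - 3C$ for all $j \leq -1$. Both contradict (c). This proves the first statement.

Since the $Z_j$ are distinct, $\phi$ is not periodic. If $\phi$ preserved a multicurve, then by the first statement the multicurve would contain some $c_i$, and hence also $\phi^k(c_i)$. But the twice-punctured disks bounded by these two curves have exactly one puncture in common, so the curves intersect. Thus $\phi$ is pseudo-Anosov and $M$ is hyperbolic \cite{Th}.
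\end{proof}

The next lemma adapts an argument of \cite[Section 4]{GST} to a fiber with boundary.

\begin{lemma} \label{lemma:disjoint} Suppose $J$ is a curve in $\Phi$ and surgery on $J$, with the slope given by $\Phi$, changes $M$ to a reducible manifold $M_{surg}$. Then $J$ can be isotoped off $\phi(J)$.
\end{lemma}

\begin{proof} Suppose not. Let $\Phi' \subset M_{surg}$ be $\Phi$ compressed along $J$. Cutting $M_{surg}$ along $\Phi'$ gives the manifold $W$ obtained from $\Phi \times I$ by attaching $2$-handles along $J$ at one end and $\phi(J)$ at the other.

Close up $\Phi$ by gluing a once-punctured torus to each boundary component, and enlarge $W$ to $W^+$ accordingly. The middle level of $W^+$ is a Heegaard surface. Each compression body has a single $2$-handle, attached along a separating curve, and so has only one essential disk \cite[Lemma 4.6]{GST}. The boundaries $J$ and $\phi(J)$ of the two disks still intersect essentially. So the splitting is strongly irreducible, and $W^+$ is irreducible and $\bdd$-irreducible \cite{CG}.

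Each piece that was added to $W$ meets $\bdd W^+$, so a ball in $W^+$ whose boundary lies in $W$ is contained in $W$. Also an essential circle in $\Phi'$ remains essential in $\bdd W^+$. Hence $W$ is irreducible and both copies of $\Phi'$ are incompressible in it. It follows that $M_{surg}$ is irreducible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}] Start with any band as above, and let $\phi_0$ be its monodromy. Let $\psi$ be a pure $k$-braid that is pseudo-Anosov as a homeomorphism of $Z$. The full twist acts trivially on the curves in $Z$. So, multiplying by a power of it, we may assume that both $\psi$ and its product with the braid $y^-$ are positive.

Insert $\psi^N$ into the $k$ strands of the band where they cross the page $3\pi/2$, and add full twists to the band to restore $\ell = 0$. Call the resulting knot $K_N$. Up to twists about the $c_i$, its monodromy is $\psi^N \phi_0$, so
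$$D = d_Z\left(\phi_0^{-1}(\bdd Z_0),\, \psi^N \phi_0(\bdd Z_0)\right).$$
A pseudo-Anosov map has positive translation length on the curve complex \cite{MM1}, so $D > 4C$ for large $N$. For large $N$ the knot $y$ is also a non-trivial positive braid knot, and so has non-zero signature \cite{Ru}. Let $K = K_N$ for such an $N$, and let $J$ be any partner of $K$.

By Lemma \ref{lemma:free}, $M$ is hyperbolic, so $\hat S$ is the only incompressible torus in $Y_K$ up to isotopy. By Proposition \ref{prop:torus} we may slide $J$ over $K$ until it is disjoint from $S$. Lemma \ref{lemma:descent} then shows that $M_{surg}$ is reducible and that $J$ is a partner of $x$ or of $y$. But $y$ has non-zero signature, so it has no partner. Hence $lk(J,x) = 0$; that is, $J$ has winding number zero in $M$.

Now apply Theorem \ref{thm:ST}. By Proposition \ref{prop:torus}, $J$ does not lie in a ball. Surgery along a cabling slope would create a lens space summand in $\two$, which is impossible. So $J$ can be isotoped to an essential circle in $\Phi$, and the surgery slope is that of $\Phi$. If this circle is peripheral, then $J$ is isotopic in $Y_K$ to $x$. If it is not, Lemmas \ref{lemma:disjoint} and \ref{lemma:free} show that one of its iterates is some $c_i$, so $J$ is isotopic in $M$ to $c$. In either case handleslides over $K$ change $J$ to an unknot. Since the unknot has Property 2R, $K \cup J$ is trivial.

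Finally, $Y_K$ determines the torus $\hat S$. By Lemma \ref{lemma:fill} it then determines the pair of manifolds $Y_x$ and $Y_y$, and so it determines the genus of $y$. That genus tends to infinity with $N$, so there are infinitely many different knots among the $K_N$.
\end{proof}

\begin{thebibliography}{MM2}

\bibitem[Be]{Be} J. Behrstock, {\em Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. {\bf 10} (2006), 1523--1578.

\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, {\em Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 122} (2015), 1--64.

\bibitem[CG]{CG} A. Casson and C. McA. Gordon, {\em Reducing Heegaard splittings}, Topology Appl. {\bf 27} (1987), 275--283.

\bibitem[CLM]{CLM} M. Clay, C. Leininger and J. Mangahas, {\em The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. {\bf 6} (2012), 249--278.

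\bibitem[Di]{Di} W. Diao, {\em On a family of stably handle-slide trivial R-links}, arXiv:2610.35120.

\bibitem[DPY]{DPY} W. Diao, H. Pan and C. Yan, {\em Some experimental results on stable equivalence of GST links for the Generalized Property R Conjecture}, arXiv:2604.17737.

\bibitem[Do]{Do} S. Donaldson, {\em The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. {\bf 26} (1987), 397--428.

\bibitem[Ga2]{Ga2} D. Gabai, {\em Foliations and the topology of $3$-manifolds II}, J. Differential Geom. {\bf 26} (1987), 461--478.

\bibitem[Ga3]{Ga3} D. Gabai, {\em Foliations and the topology of $3$-manifolds III}, J. Differential Geom. {\bf 26} (1987), 479--536.

\bibitem[GST]{GST} R. Gompf, M. Scharlemann and A. Thompson, {\em Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures}, Geom. Topol. {\bf 14} (2010), 2305--2347.

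\bibitem[Ki]{Ki} R. Kirby (ed.), {\em Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem[Li]{Li} P. Lisca, {\em Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. {\bf 11} (2007), 429--472.

\bibitem[MM1]{MM1} H. Masur and Y. Minsky, {\em Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. {\bf 138} (1999), 103--149.

\bibitem[MM2]{MM2} H. Masur and Y. Minsky, {\em Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. {\bf 10} (2000), 902--974.

\bibitem[Mc]{Mc} D. McCullough, {\em Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. {\bf 6} (2006), 1331--1340.

\bibitem[MZ]{MZ} J. Meier and A. Zupan, {\em Generalized square knots and homotopy $4$-spheres}, J. Differential Geom. {\bf 122} (2022), 69--129. Numbering follows arXiv:1904.08527.

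\bibitem[MS]{MS} A. Merz and D. Santoro, {\em Zero-surgery characterises Whitehead doubles}, arXiv:2610.10338.

\bibitem[MiZ]{MiZ} M. Miller and A. Zupan, {\em Equivalent characterizations of handle-ribbon knots}, arXiv:2005.11243.

\bibitem[Ru]{Ru} L. Rudolph, {\em Non-trivial positive braids have positive signature}, Topology {\bf 21} (1982), 325--327.

\bibitem[ST]{ST} M. Scharlemann and A. Thompson, {\em Surgery on a knot in (surface $\times\, I$)}, Algebr. Geom. Topol. {\bf 9} (2009), 1825--1835.

\bibitem[St]{St} A. Stoimenow, {\em Knots of genus one or on the number of alternating knots of given genus}, Proc. Amer. Math. Soc. {\bf 129} (2001), 2141--2156.

\bibitem[Th]{Th} W. Thurston, {\em Hyperbolic structures on $3$-manifolds, II: Surface groups and $3$-manifolds which fiber over the circle}, arXiv:math/9801045.

\end{thebibliography}

\end{document}
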